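\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NC}[2]{C_{#1,#2}(x;q)}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}

\title[Raising operators of row type]
{A short construction of the raising operators\\
of row type for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kajihara and Noumi on the existence,
uniqueness and explicit form of raising operators of row type for Macdonald
polynomials. The main step is a linear relation among the rows of a
determinant.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, let $\KK=\mathbb{Q}(q,t)$, and write $J_\lambda(x;q,t)$ for the
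Macdonald polynomial in $x=(x_1,\ldots,x_n)$ in its integral form \cite{M}.
Given $m\ge0$, a $q$-difference operator $B_m$ is a \emph{raising operator of
row type} if
\begin{equation}\label{raise}
B_mJ_\lambda(x;q,t)=
\begin{cases}
J_{(m,\lambda)}(x;q,t)&\text{if }\ell(\lambda)<n,\\
0&\text{if }\ell(\lambda)=n
\end{cases}
\end{equation}
for all partitions $\lambda$ with $\lambda_1\le m$ and $\ell(\lambda)\le n$.
Here $(m,\lambda)=(m,\lambda_1,\lambda_2,\ldots)$.
Kajihara and Noumi \cite{KN} constructed these operators as counterparts of
the operators of column type \cite{KiN,LV}. The aim of this note is to
simplify the proof of their results, Theorems \ref{ut}--\ref{qb} below.

For $\alpha\in\NN^n$ we put $|\alpha|=\sum_i\alpha_i$ and
$x^\alpha=\prod_ix_i^{\alpha_i}$, and we let $T_{q,x}^\alpha$ be the
substitution $x_i\mapsto q^{\alpha_i}x_i$ $(1\le i\le n)$.

\begin{thm}\label{ut}
For every $m\ge0$, exactly one operator of the form
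\begin{equation}\label{form}
B_m=\sum_{|\gamma|\le m}a_\gamma(x)\,T_{q,x}^\gamma,
\qquad a_\gamma(x)\in\KK(x),
\end{equation}
satisfies \eqref{raise}. It is invariant under the symmetric group
$\mathfrak{S}_n$.
\end{thm}

Let $(a)_k=\prod_{s=0}^{k-1}(1-aq^s)$, and write $\beta\le\alpha$ when
$\beta_i\le\alpha_i$ for all $i$. For such a pair, the generalized
$q$-binomial coefficient of \cite{KN} is
\begin{equation}\label{C}
\NC{\alpha}{\beta}=\prod_{i,j=1}^n
\frac{(q^{\alpha_i-\beta_j+1}x_i/x_j)_{\beta_j}}
{(q^{\beta_i-\beta_j+1}x_i/x_j)_{\beta_j}}.
\end{equation}

\begin{thm}\label{xf}
The operator of Theorem \ref{ut} is
$B_m=\sum_{|\alpha|=m}b^{(m)}_\alpha(x)\,\phi^{(m)}_\alpha$, where
\begin{equation}\label{phi}
\phi^{(m)}_\alpha=\sum_{\beta\le\alpha}(-1)^{m-|\beta|}
q^{\binom{m-|\beta|+1}{2}}\,\NC{\alpha}{\beta}\,T_{q,x}^\beta
\end{equation}
and
\begin{equation}\label{b}
\begin{split}
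b^{(m)}_\alpha(x)={}&(-1)^mq^{\sum_i\binom{\alpha_i}{2}}x^\alpha
\sum_{\beta\le\alpha}(-1)^{|\beta|}q^{\binom{|\beta|}{2}}\NC{\alpha}{\beta}\\
&\quad\cdot\prod_{i,j=1}^n
\frac{(tq^{-\beta_j+1}x_i/x_j)_{\beta_j}\,
(q^{-\alpha_j+1}x_i/x_j)_{\alpha_j-\beta_j}}
{(q^{\alpha_i-\alpha_j+1}x_i/x_j)_{\alpha_j}}.
\end{split}
\end{equation}
\end{thm}

The accompanying $q$-binomial theorem is not needed in our proof, but we
obtain it along the way.

\begin{thm}\label{qb}
For every $\alpha\in\NN^n$,
\[
\sum_{\beta\le\alpha}(-u)^{|\beta|}q^{\binom{|\beta|}{2}}\NC{\alpha}{\beta}
=(u)_{|\alpha|}.
\]
\end{thm}

We keep the framework of \cite{KN}: the reduction of \eqref{raise} to an
equation for the dual Cauchy kernel $\Pi$, and the specialization of that
equation at unions of geometric progressions. What we need of it is proved
again below. The long part of \cite{KN} is in Sections 4 and 5 there.
An interpolation lemma is proved by induction, and an elimination in $m$
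stages produces the coefficients of $\phi^{(m)}_\alpha$ as alternating sums
over chains in $\NN^n$. These sums are then evaluated by inverting a
triangular matrix, with the help of a product rule for the coefficients
\eqref{C} and of Theorem \ref{qb}.

All of these steps are replaced here by one observation. The quotient
$(\phi^{(m)}_\alpha\Pi)/\Pi$ is an $m\times m$ determinant, whose rows become
linearly dependent when one variable is sent to infinity. This bounds the
degree of $\phi^{(m)}_\alpha\Pi$, and a count of dimensions shows that these
polynomials are, up to scalars, a Lagrange interpolation basis. The
coefficients $b^{(m)}_\alpha(x)$ are then read off from the same determinant
with different entries.

The determinant is the one in Macdonald's definition of his difference
operators \cite[VI.3]{M}. Its additive version is known as Kostov's
determinant; see \cite[Section 3.3]{FW}. The vanishing identity we use is a
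special case of a known kernel identity (Remark \ref{known}), but the direct
proof given here takes two lines. Lagrange interpolation at the same kind of
nodes, together with the count of dimensions, appears in the work of Ito and
Noumi \cite{IN}, who construct the basis recursively. The only results on
Macdonald polynomials that we use are the textbook facts listed in Section 2.

\medskip
Uniqueness is proved in Section 3, and the determinant is expanded in
Section 4. Sections 5 and 6 establish existence and formula \eqref{b}.
For $m=0$ the theorems are trivial, with $B_0=1$, so we assume $m\ge1$.

\section{Macdonald polynomials}

Let $y=(y_1,\ldots,y_m)$ be a second set of variables. We denote by
$\lambda'$ the conjugate of $\lambda$, and write $\lambda\subset(m^n)$ if
$\lambda_1\le m$ and $\ell(\lambda)\le n$. In every determinant, the rows are
indexed by $r=0,\ldots,m-1$ and the columns by $k=1,\ldots,m$.
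References in this section are to \cite[Chapter VI]{M}.

For $\ell(\mu)\le m$, the Macdonald polynomial $P_\mu(y;t,q)$ is the monomial
symmetric polynomial of type $\mu$ plus terms that are lower in the dominance
order (loc.~cit., (4.7)). Hence the $P_\mu$ are linearly independent, and
$P_\mu$ has degree $\mu_1$ in each variable. Let $T_{t,y_k}$ be the
substitution $y_k\mapsto ty_k$, and put
\begin{equation}\label{D}
D_y=\frac{1}{\det(y_k^r)}\det\bigl(y_k^r(1-q^rT_{t,y_k})\bigr).
\end{equation}
This is Macdonald's operator $D_m(-1;t,q)$, and we have
(loc.~cit., (4.15), (4.17), (5.4))
\begin{gather}
D_yP_\mu(y;t,q)=\prod_{k=1}^m(1-q^{m-k}t^{\mu_k})\cdot P_\mu(y;t,q),
\label{eigen}\\
P_{\mu+(1^m)}(y;t,q)=y_1\cdots y_m\,P_\mu(y;t,q),\label{shift}\\
\Pi:=\prod_{i=1}^n\prod_{k=1}^m(1+x_iy_k)
=\sum_{\lambda\subset(m^n)}P_\lambda(x;q,t)\,P_{\lambda'}(y;t,q).
\label{cauchy}
\end{gather}
Finally, $J_\lambda=c_\lambda P_\lambda$ with
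$c_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i+1})$.
A new top row does not change the arms and legs of the old boxes, so for
$\lambda_1\le m$
\begin{equation}\label{ratio}
c_{(m,\lambda)}/c_\lambda=\prod_{k=1}^m(1-q^{m-k}t^{\lambda'_k+1}).
\end{equation}

\section{The kernel equation and uniqueness}

From now on $\Pi$ and its images under difference operators are regarded as
polynomials in $y$ over the field $\KK(x)$. Let $V$ be the $\KK(x)$-vector
space of symmetric polynomials in $y$ of degree less than $n$ in each
variable, and set
\[
\Psi=(y_1\cdots y_m)^{-1}D_y\Pi.
\]

\begin{lem}\label{kernel}
We have $\Psi\in V$. An operator $B$ of the form \eqref{form} satisfies
\eqref{raise} if and only if $B\Pi=\Psi$.
\end{lem}

\begin{proof}
Apply $D_y$ to the term of \eqref{cauchy} indexed by $\nu\subset(m^n)$.
By \eqref{eigen} the result is zero if $\nu'_m=0$. Otherwise
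$\nu=(m,\lambda)$ with $\lambda\subset(m^{n-1})$ and $\nu'=\lambda'+(1^m)$,
and the eigenvalue is \eqref{ratio}. With \eqref{shift} this gives
\[
\Psi=\sum_{\lambda\subset(m^{n-1})}
c_\lambda^{-1}J_{(m,\lambda)}(x;q,t)\,P_{\lambda'}(y;t,q),
\]
which lies in $V$ because $\lambda'_1<n$. For the second assertion, compare
the coefficients of $P_{\lambda'}(y;t,q)$ with those in
\[
B\Pi=\sum_{\lambda\subset(m^n)}
c_\lambda^{-1}\bigl(BJ_\lambda(x;q,t)\bigr)P_{\lambda'}(y;t,q).\qedhere
\]
\end{proof}

For $|\alpha|\le m$, let $p_\alpha\in\KK(x)^m$ be the point with coordinates
\[
w_{j,s}=-q^{-s}/x_j\qquad(1\le j\le n,\ 0\le s<\alpha_j),
\]
followed by $m-|\alpha|$ zeros. Substituting $y=p_\alpha$ in
$T_{q,x}^\gamma\Pi$ gives
\[
(T_{q,x}^\gamma\Pi)(p_\alpha)
=\prod_{i,j=1}^n\prod_{s=0}^{\alpha_j-1}(1-q^{\gamma_i-s}x_i/x_j).
\]
A factor is zero exactly when $i=j$ and $s=\gamma_j$. Therefore
\begin{gather}
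(T_{q,x}^\gamma\Pi)(p_\alpha)=0\quad\text{unless }\gamma\ge\alpha,
\label{tri}\\
d_\alpha:=(T_{q,x}^\alpha\Pi)(p_\alpha)
=\prod_{i,j=1}^n(q^{\alpha_i-\alpha_j+1}x_i/x_j)_{\alpha_j}\ne0.
\label{diag}
\end{gather}

\begin{proof}[Proof of uniqueness and invariance in Theorem \ref{ut}]
Let $A=\sum_{|\gamma|\le m}a_\gamma T_{q,x}^\gamma$ be nonzero, and choose
$\alpha$ maximal with $a_\alpha\ne0$. Then
$(A\Pi)(p_\alpha)=a_\alpha d_\alpha\ne0$. So the equation $B\Pi=\Psi$ has at
most one solution of the form \eqref{form}. The $J_\lambda$ are symmetric,
so if $B$ satisfies \eqref{raise} then so does $\sigma B\sigma^{-1}$ for
$\sigma\in\mathfrak{S}_n$. Hence $\sigma B\sigma^{-1}=B$.
\end{proof}

\section{A determinant for the $q$-binomial coefficients}

For rational functions $f(z)$, $g(z)$ and a point $w=(w_1,\ldots,w_m)$ whose
coordinates are distinct and are not poles of $f$ or $g$, define
\begin{equation}\label{W}
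W(f,g\,|\,w)=
\frac{\det\bigl(w_k^r\,(f(w_k)-q^rg(w_k))\bigr)}{\det(w_k^r)}.
\end{equation}
The following expansion is the specialization used in the proof of
\cite[Proposition 5.3]{KN}, stated for arbitrary $f$ and $g$.

\begin{lem}\label{expand}
If $|\alpha|=m$, then
\[
W(f,g\,|\,p_\alpha)=\sum_{\beta\le\alpha}
(-1)^{|\beta|}q^{\binom{|\beta|}{2}}\NC{\alpha}{\beta}
\prod_{j=1}^n\Biggl(\prod_{s=0}^{\beta_j-1}g(w_{j,s})
\prod_{s=\beta_j}^{\alpha_j-1}f(w_{j,s})\Biggr).
\]
\end{lem}

\begin{proof}
The $k$-th column in the numerator of \eqref{W} has the entries
$f(w_k)\,w_k^r-g(w_k)\,(qw_k)^r$. By multilinearity and Vandermonde's formula,
\[
W(f,g\,|\,w)=\sum_{K\subset\{1,\ldots,m\}}(-1)^{|K|}q^{\binom{|K|}{2}}
\prod_{k\in K,\,l\notin K}\frac{w_l-qw_k}{w_l-w_k}
\prod_{k\in K}g(w_k)\prod_{l\notin K}f(w_l).
\]
Take $w=p_\alpha$ and label its coordinates by the pairs $(j,s)$.
Since $w_{j,s-1}=qw_{j,s}$, the term of $K$ vanishes if $(j,s)\in K$ and
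$(j,s-1)\notin K$ for some $j$ and some $s\ge1$. The remaining sets are
$K=\{(j,s):s<\beta_j\}$ with $\beta\le\alpha$. For such a set, the product
over $k=(j,s)\in K$ and $l=(i,a)\notin K$ telescopes in $a$:
\[
\prod_{i,j=1}^n\prod_{s=0}^{\beta_j-1}\prod_{a=\beta_i}^{\alpha_i-1}
\frac{1-q^{a-s+1}x_i/x_j}{1-q^{a-s}x_i/x_j}
=\prod_{i,j=1}^n\prod_{s=0}^{\beta_j-1}
\frac{1-q^{\alpha_i-s}x_i/x_j}{1-q^{\beta_i-s}x_i/x_j}.
\]
The right-hand side is $\NC{\alpha}{\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qb}]
Take $m=|\alpha|$, $f=1$ and $g=u$. Row $r$ of the numerator of \eqref{W} is
$1-uq^r$ times row $r$ of the denominator, so $W=(u)_m$.
\end{proof}

The next lemma is the key to the construction.

\begin{lem}\label{vanish}
Let $h$ be a polynomial of degree less than $m$ with $h(w_k)\ne0$ for all
$k$, and let $g(z)=h(z/q)/h(z)$. Then $W(1,g\,|\,w)=0$.
\end{lem}

\begin{proof}
Write $h(z/q)=\sum_{r=0}^{m-1}\eta_rz^r$. The $\eta_r$ are not all zero, and
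they give a linear relation among the rows, since for every $k$
\[
\sum_{r=0}^{m-1}\eta_r\,w_k^r\bigl(1-q^rg(w_k)\bigr)
=h(w_k/q)-h(w_k)\,g(w_k)=0.\qedhere
\]
\end{proof}

\begin{rem}\label{known}
Written as a sum over subsets, this identity is the case $u=1$ of the kernel
identity of Cauchy type in $m$ and $m-1$ variables \cite[(5.20)]{NS}, with
$q$ and $t$ exchanged. That identity is in turn a special case of Kajihara's
Euler transformation \cite{K}. Neither result is used here.
\end{rem}

\section{Existence of $B_m$}

For $|\alpha|=m$, put $\Phi_\alpha=\phi^{(m)}_\alpha\Pi$, with
$\phi^{(m)}_\alpha$ defined by \eqref{phi}.

\begin{prop}\label{lagrange}
The polynomials $\Phi_\alpha$ $(|\alpha|=m)$ form a basis of $V$, and every
$F\in V$ satisfies
\begin{equation}\label{interp}
F=\sum_{|\alpha|=m}\frac{F(p_\alpha)}{d_\alpha}\,\Phi_\alpha.
\end{equation}
\end{prop}

\begin{proof}
We first show that $\Phi_\alpha\in V$. Set
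\[
g(z)=\prod_{l=1}^m\frac{z/q-y_l}{z-y_l},\qquad\text{so that}\qquad
g(w_{j,s})=q^{-m}\prod_{l=1}^m\frac{1+q^{s+1}x_jy_l}{1+q^sx_jy_l}.
\]
The product of the $g(w_{j,s})$ over all $j$ and $0\le s<\beta_j$ telescopes
to $q^{-m|\beta|}(T_{q,x}^\beta\Pi)/\Pi$. Since
$\binom{m-|\beta|+1}{2}=\binom{m+1}{2}+\binom{|\beta|}{2}-m|\beta|$,
Lemma \ref{expand} turns \eqref{phi} into
\begin{equation}\label{Phidet}
\Phi_\alpha/\Pi=(-1)^mq^{\binom{m+1}{2}}\,W(1,g\,|\,p_\alpha).
\end{equation}
As a rational function of $y_m$, each $g(w_{j,s})$ is regular at infinity.
Its value there is $h(w_{j,s}/q)/h(w_{j,s})$, where
$h(z)=\prod_{l=1}^{m-1}(z-y_l)$ has degree $m-1$. By Lemma \ref{vanish},
$\Phi_\alpha/\Pi$ vanishes at $y_m=\infty$. As $\Pi$ has degree $n$ in $y_m$,
the polynomial $\Phi_\alpha$ has degree less than $n$ in $y_m$. It is
symmetric in $y$, so it lies in $V$.

Now let $|\gamma|=m$. By \eqref{tri}, the term of \eqref{phi} indexed by
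$\beta$ contributes to $\Phi_\alpha(p_\gamma)$ only if
$\gamma\le\beta\le\alpha$, which forces $\gamma=\beta=\alpha$. The coefficient
of $T_{q,x}^\alpha$ in \eqref{phi} is $1$, so
\begin{equation}\label{delta}
\Phi_\alpha(p_\gamma)=\delta_{\alpha\gamma}\,d_\alpha.
\end{equation}
In particular the $\Phi_\alpha$ are linearly independent. The monomial
symmetric polynomials in $V$ are indexed by the multisets of $m$ exponents
from $\{0,\ldots,n-1\}$, that is, by the multiplicity vectors
$\alpha\in\NN^n$ with $|\alpha|=m$. Hence the number of the $\Phi_\alpha$ is
$\dim V$, and they form a basis. The coefficients in \eqref{interp} follow
from \eqref{delta}.
\end{proof}

Applying \eqref{interp} to $F=\Psi$, we see that the operator
\begin{equation}\label{B}
B_m=\sum_{|\alpha|=m}\frac{\Psi(p_\alpha)}{d_\alpha}\,\phi^{(m)}_\alpha
\end{equation}
satisfies $B_m\Pi=\Psi$. It has the form \eqref{form}, so by
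Lemma \ref{kernel} the proof of Theorem \ref{ut} is complete.

\section{Determination of $b^{(m)}_\alpha(x)$}

It remains to evaluate $\Psi(p_\alpha)$ in \eqref{B}. Put
$f(z)=\prod_{i=1}^n(1+x_iz)$ and $g(z)=f(tz)$. Then $\Pi=\prod_kf(y_k)$, so
\eqref{D} gives
\[
\Psi=(y_1\cdots y_m)^{-1}\,W(f,g\,|\,y).
\]
The coordinates of $p_\alpha$ are distinct and nonzero when $|\alpha|=m$, so
we may substitute $y=p_\alpha$. The prefactor becomes
$(-1)^mq^{\sum_i\binom{\alpha_i}{2}}x^\alpha$. Moreover
$f(w_{j,s})=\prod_i(1-q^{-s}x_i/x_j)$ and
$g(w_{j,s})=\prod_i(1-tq^{-s}x_i/x_j)$, whence
\[
\prod_{s=0}^{\beta_j-1}g(w_{j,s})\prod_{s=\beta_j}^{\alpha_j-1}f(w_{j,s})
=\prod_{i=1}^n(tq^{-\beta_j+1}x_i/x_j)_{\beta_j}\,
(q^{-\alpha_j+1}x_i/x_j)_{\alpha_j-\beta_j}.
\]
Inserting this in Lemma \ref{expand} and dividing by \eqref{diag}, we find
that $\Psi(p_\alpha)/d_\alpha$ is the right-hand side of \eqref{b}.
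Together with \eqref{B}, this proves Theorem \ref{xf}.\qed

\end{document}
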